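# Sampling and Remote Estimation for Many Ornstein–Uhlenbeck Processes through Shared Queues: Asymptotic Optimality of the Whittle Index Policy

Claude

*Autonomous unpublished manuscript*

**Abstract.** When one Ornstein–Uhlenbeck (OU) process is sampled through a queue, the optimal sampler applies a threshold to the instantaneous estimation error. When $N$ processes share $L$ servers, the natural counterpart is the Whittle index policy. General optimality theorems for that policy assume that a mean-field system has a global attractor, which here would be a free boundary problem with one component for each type of source. We prove asymptotic optimality without this assumption. For Wiener and stable OU sources, which may all have different parameters, the Whittle policy is within $O(N^{-1/15})$ of the optimal mean-squared error per source. This holds for a single shared queue whose service times have finite moments. For service times with a regular density, it also holds when $L/N$ is any sufficiently small constant. More generally, every regular error-based priority rule, including weighted maximum-error-first, performs like $N$ independent threshold samplers. The proof rests on a monotonicity property: an early reset cannot increase the expected number of threshold crossings in any set of future times. This property holds exactly when the source is not unstable.

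## I. Introduction

The age of information measures the time since the freshest delivered sample was generated. A sampler that observes the signal can achieve a smaller estimation error than one that uses only the age. Sun, Polyanskiy, and Uysal [1] found the optimal signal-aware sampler for a Wiener process and a channel with random delay. Ornee and Sun [2] solved the corresponding problem for the OU process.

In a monitoring network, many different signals compete for the same channels. The scheduler then faces a continuous-time Markov decision process whose state contains all $N$ estimation errors. Ornee and Sun [3] used their single-source solution to prove that this restless bandit problem is indexable, and they computed its Whittle index. Indexability does not imply good performance, even as $N\to\infty$ [5]. Sources of different types could fall into a collective oscillation in which they are sampled alternately too early and too late.

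This paper rules out such oscillations. Its contributions are the following.

- The Whittle policy of [3] is asymptotically optimal for heterogeneous Wiener and stable OU sources, with a polynomial bound on the gap (Theorem 1). The result covers a single shared queue, and also Whittle's regime of a fixed ratio $L/N$ when that ratio is small.
- For every regular priority rule, the estimation error and the sampling rates are asymptotically given by single-source formulas (Theorem 2).
- An early reset lowers the expected number of threshold crossings in every set of future times if and only if the source is Wiener or stable OU (Theorem 3).
- For Wiener sources, we obtain the asymptotically optimal error in closed form, together with a simple rule that attains it (Corollary 1).

### A. Related Work

Whittle [4] introduced the index policy and conjectured its asymptotic optimality. Weber and Weiss [5] disproved the conjecture in general and proved it for identical finite-state arms under a global attractor assumption. The extensions in [6], [7] also use an attractor assumption. It can be avoided by changing the policy [8], [9], but those results do not apply to the index policy itself.

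For age minimization, the Whittle policy was analyzed under a recurrence condition in [10] and for two classes of users in [11]. For signal-aware scheduling, homogeneous nodes were treated in [12]. A recent result for Markov sources [13] assumes that the empirical state converges. We know of no earlier proof of asymptotic optimality for heterogeneous Gauss–Markov sources.

Maximum-error-first scheduling goes back to [14]. Its version for identical Brownian particles was studied by hydrodynamic approximation and simulation in [15], and a related system of identical particles was analyzed rigorously in [16]. Theorem 3 is related to work on the spectrum of diffusions that jump from the boundary [17], [18]. The single-source formulas and the Lagrangian lower bound below follow [2]–[4]. We rederive them in the form that we need.

## II. Model and Formulation

### A. System Model

There are $N$ sources

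$$dX^i_t=\theta_i(\mu_i-X^i_t)\,dt+\sigma_i\,dW^i_t,$$

driven by independent Wiener processes, with weights $w_i$. They share $L$ non-preemptive servers. Service times are positive, i.i.d., and independent of the sources. Deliveries are acknowledged immediately. At time $0$, all servers are idle and each estimator knows $X^i_0$.

Let $\alpha=L/N$. We choose the time unit so that the servers can carry one sample per source per unit time. A service time is then $Y=\alpha\bar Y$ with $\mathbb E\bar Y=1$. The law of $\bar Y$ is fixed and has finite moments of all orders. For a fixed but arbitrary constant $B\ge1$, we assume

$$0\le\theta_i\le B,\qquad B^{-1}\le\sigma_i,\ w_i\le B. \tag{1}$$

We also assume one of the following conditions.

**(a)** $L\le\sqrt N$.

**(b)** $\bar Y$ has a density $p$ which, extended by zero to $\mathbb R$, has bounded variation and satisfies $\int(1+y^2)\,|dp(y)|<\infty$.

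Condition (a) includes the single-server queue of [2] and allows deterministic service. Condition (b) includes exponential, uniform, and log-normal service.

### B. Sampling Policies

A source is *eligible* when none of its samples is in service. As in [3], a policy may sample an eligible source whenever a server is idle, and the sample enters service at once. Decisions may use the past of all signals and deliveries, as well as independent randomization. Let $\Pi$ be the set of these policies.

### C. Estimator

We use the estimator of [1]–[3]. If the latest delivered sample of source $i$ was taken at time $S$, then

$$\hat X^i_t=\mu_i+e^{-\theta_i(t-S)}(X^i_S-\mu_i).$$

Let $S^i(t)$ be the latest sampling time of source $i$ in $[0,t]$, delivered or not, and let $S^i(t)=0$ if there is none. Define

$$Z^i_t=\Big|\sigma_i\int_{S^i(t)}^te^{-\theta_i(t-s)}dW^i_s\Big|.$$

This process is reset to zero at each sampling time. It equals $|X^i_t-\hat X^i_t|$ whenever source $i$ is eligible.

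### D. Problem Formulation

The problem is to find $\mathsf{mse}_{\rm opt}=\inf_{\pi\in\Pi}\mathsf{mse}(\pi)$, where

$$\mathsf{mse}(\pi)=\limsup_{T\to\infty}\frac1{NT}\sum_{i=1}^Nw_i\,\mathbb E\int_0^T(X^i_t-\hat X^i_t)^2dt. \tag{2}$$

The limit $T\to\infty$ is taken with $N$ fixed.

## III. Main Results

### A. The Whittle Index Policy

Fix a source and omit its label. Let $dO_t=-\theta O_tdt+\sigma dW_t$ with $O_0=0$, and let $\mathcal G=\frac{\sigma^2}2\partial_x^2-\theta x\partial_x$. Define $R_1,R_2$ by $R_k(0)=0$ and

$$R_k'(x)=\frac2{\sigma^2}e^{\theta x^2/\sigma^2}\int_0^xy^{2k-2}e^{-\theta y^2/\sigma^2}dy.$$

These are the functions used in [2]. They satisfy $\mathcal GR_1=1$ and $\mathcal GR_2=x^2$.

Suppose that the source has its own server and is sampled as soon as it is eligible and $Z\ge b$. By Dynkin's formula, the mean time between samples and the mean integral of $Z^2$ over that time are

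$$\mathcal T(b)=\alpha+\mathbb E[R_1(b)-R_1(|O_Y|)]^+,$$

$$\mathcal C(b)=\mathbb E\int_0^YO_s^2ds+\mathbb E[R_2(b)-R_2(|O_Y|)]^+.$$

Put $\rho=\mathbb Ee^{-2\theta Y}$ and $\gamma=\mathbb E\int_0^Ye^{-2\theta s}ds$, and define

$$\mathsf m(b)=\gamma\sigma^2+\rho\frac{\mathcal C(b)}{\mathcal T(b)},\qquad \beta(b)=\frac{R_2'(b)}{R_1'(b)},\qquad \omega(b)=\beta(b)\mathcal T(b)-\mathcal C(b).$$

The quantity $\mathsf m(b)$ is the mean-squared error of this threshold sampler.

A *priority rule* is specified by increasing functions $a_1,\dots,a_N$. Whenever a server is idle, the rule samples an eligible source with the largest index $a_i(Z^i_t)$, provided that this index is nonnegative. The *Whittle policy* $\pi_W$ is the priority rule with

$$a_i(x)=w_i\rho_i\,\omega_i(x). \tag{3}$$

This is the index of [3, Theorem 2] multiplied by $\mathbb EY$.

For any priority rule and $\lambda>0$, let

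$$b_i(\lambda)=a_i^{-1}(\lambda),\qquad J(\lambda)=\frac1N\sum_i\frac1{\mathcal T_i(b_i(\lambda))}.$$

Let $\lambda^*$ be the root of $J(\lambda^*)=1$, which exists and is unique by Lemma 3. Set $b_i^*=b_i(\lambda^*)$. With these thresholds, the total sampling rate equals the capacity of the servers.

**Theorem 1 (Asymptotic Optimality).** *There are constants $\alpha_0>0$ and $C$, depending only on $B$ and the law of $\bar Y$, with the following property. If $L\le\alpha_0N$ and (a) or (b) holds, then the thresholds defined by (3) satisfy*

$$\frac1N\sum_iw_i\mathsf m_i(b_i^*)\le\mathsf{mse}_{\rm opt}\le\mathsf{mse}(\pi_W)\le\frac1N\sum_iw_i\mathsf m_i(b_i^*)+CN^{-1/15}.$$

### B. General Priority Rules

A priority rule is *regular* if $a_i\in C^1[0,\infty)\cap C^2(0,\infty)$ and

$$-B_1\alpha\le a_i(0)\le0,\qquad a_i'(x)\ge\frac{\min(1,x^3)}{B_1},\qquad a_i'(x)+|a_i''(x)|\le B_2(x) \tag{4}$$

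for a constant $B_1$ and a finite nondecreasing function $B_2$. The Whittle policy is regular. So is weighted maximum-error-first, for which $a_i(x)=c_ix$ with $c_i$ in a compact subset of $(0,\infty)$.

**Theorem 2 (Priority Rules).** *There are constants $\alpha_0>0$ and $C$, depending only on $B,B_1,B_2$ and the law of $\bar Y$, with the following property. If $L\le\alpha_0N$ and (a) or (b) holds, then every priority rule $\pi$ satisfying (4) has*

$$\Big|\mathsf{mse}(\pi)-\frac1N\sum_iw_i\mathsf m_i(b_i^*)\Big|\le CN^{-1/15}.$$

*Moreover, the number $n^i_T$ of samples of source $i$ in $[0,T]$ satisfies*

$$\limsup_{T\to\infty}\frac1N\sum_i\Big|\frac{\mathbb En^i_T}T-\frac1{\mathcal T_i(b_i^*)}\Big|\le CN^{-1/15}.$$

### C. The Effect of an Early Reset

Start $|O|$ at $x\in[0,b]$, and reset it instantly to zero whenever it reaches $b$. For a Borel set $A\subset[0,\infty)$, let $U_x(A)$ be the expected number of resets at times in $A$.

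**Theorem 3 (Monotonicity).** *If $\theta\ge0$, then $\nu_x=U_x-U_0$ is a nonnegative measure of total mass $R_1(x)/R_1(b)$ for every $x\in[0,b]$. In addition, $U_0$ has a nondecreasing density $j$ with limit $1/R_1(b)$. If $\theta<0$, then for every $b>0$ some $\nu_x$ fails to be nonnegative.*

A coupling gives $U_x(A)\ge U_0(A)$ when $A=[0,t]$. We need the inequality for arbitrary sets $A$.

### D. Special Case: Wiener Processes

**Corollary 1.** *Suppose that all $\theta_i=0$ and $L\le\sqrt N$. Let $\bar s=N^{-1}\sum_i\sigma_i\sqrt{w_i}$. As $N\to\infty$,*

$$\mathsf{mse}_{\rm opt}=\bar s^2/6+O(N^{-1/15}).$$

*The same estimate holds for the rule that always samples the eligible source with the largest value of $(w_i/\sigma_i^2)^{1/4}|X^i_t-\hat X^i_t|$. Every policy independent of the signals has $\mathsf{mse}\ge\bar s^2/2$.*

This rule does not use the service time distribution. The factor of three between signal-aware and age-based sampling is familiar for a single source [1], [19]. The corollary shows that contention among sources does not reduce it asymptotically.

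### E. Discussion of the Results

The idea of the proof is as follows. Fix $\lambda>\lambda^*$ and consider the times at which some eligible source has index above $\lambda$. At those times, the servers take samples above that level at total rate $N$. Theorem 3 implies, up to errors that we estimate, that the sources can supply such samples only at rate $NJ(\lambda)<N$, however they were sampled at other times. Those times must therefore be rare.

The results have four limitations. The constant $\alpha_0$ is not explicit, and larger ratios $L/N$ are not covered. Unstable sources are not covered. Optimality is over samplers and schedulers for the estimator of Section II-C. Finally, we do not claim that the exponent $1/15$ is sharp.

## IV. Proof of the Main Results

After some preliminaries, the proof has four steps. (i) We prove Theorem 3. (ii) We derive a pathwise identity that can be applied to a random set of times. (iii) We deduce an inequality for the level sets of the largest index. (iv) We use it to show that every regular priority rule is close to a threshold policy.

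### A. Preliminaries

The positive constants $c,C$ depend only on the quantities listed in Theorem 2. We decrease $\alpha_0$ finitely many times. Since $N\ge1/\alpha_0$, we may assume that $N$ is large. The notation $o(\cdot)$ refers to $T\to\infty$ with $N$ fixed.

We write $\sum_S$ for a sum over the sampling times of one source, and

$$\langle A\rangle=\frac1{NT}\sum_i\mathbb EA^i.$$

The elementary renewal theorem, applied to each server, gives for every policy

$$\langle n_T\rangle\le1+o(1). \tag{5}$$

**Lemma 1.** *Every $\pi\in\Pi$ satisfies*

$$\mathsf{mse}(\pi)=\frac1N\sum_iw_i\gamma_i\sigma_i^2+\limsup_{T\to\infty}\Big\langle w\rho\int_0^TZ_t^2dt\Big\rangle.$$

*Proof.* See Appendix A. ∎

Three quantities measure how far a policy is from the threshold policy with threshold $b$:

- $e_T=\sum_{S\le T}[R_1(b)-R_1(Z_{S-})]^+$ measures early sampling.
- $V_T$ is the time in $[0,T]$ during which the source is eligible and $Z>b$.
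- $\ell_T$ is one half of the semimartingale local time of $Z$ at $b$, accumulated while the source is eligible.

**Lemma 2.** *For every $\pi\in\Pi$ and $b>0$,*

$$\mathcal T(b)\,\mathbb En_T=T+\mathbb E[e_T-V_T-R_1'(b)\ell_T]+o(T), \tag{6}$$

$$\mathbb E\int_0^TZ_t^2dt=\frac{\mathcal C(b)}{\mathcal T(b)}T+\omega(b)\Big(\frac T{\mathcal T(b)}-\mathbb En_T\Big)+\mathbb E\mathcal L_T+o(T), \tag{7}$$

*where $0\le\mathcal L_T\le\beta(b)e_T+\int_0^TZ_t^2\,dV_t$.*

*Proof.* See Appendix A. ∎

**Lemma 3.** *The Whittle policy is regular, with $B_1,B_2$ depending only on $B$ and the law of $\bar Y$. For every regular rule, $\lambda^*$ exists, is unique, and lies in $[c,C]$. For $\lambda\in[\lambda^*/4,\lambda^*+4]$, each of $b_i(\lambda)$, $b_i'(\lambda)$, $\mathcal T_i(b_i(\lambda))$, and $-J'(\lambda)$ lies in $[c,C]$.*

*Proof.* See Appendix B. ∎

For a measure $\mu$ on $[0,\infty)$, write $(\mu g)(t)=\int g(t+s)\mu(ds)$. Let $D$ denote the distributional derivative on $\mathbb R$, and let $\|\cdot\|$ denote total variation norm.

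Let $f_x$ be the law of the first time $\tau$ at which $|O|\ge b$, starting from $x$. Put $f=f_0$ and $U=\sum_{k\ge0}f^{*k}$. Then $U_x=f_x*U$ and $U=\delta_0+U_0$. For $x\ge b$, we have $f_x=\delta_0$, and we set $\nu_x=\delta_0$.

Let $g$ be smooth with bounded derivatives, and put $u(x,t)=(f_xg)(t)$. The Markov property gives

$$u(x,t)-g(t)=\mathbb E_x\int_0^\tau\partial_tu(|O_s|,t)\,ds.$$

Hence $u$ is smooth on $[0,b]\times\mathbb R$, solves $(\partial_t+\mathcal G)u=0$ there, and satisfies

$$\partial_xu(x,t)=-\frac2{\sigma^2}e^{\theta x^2/\sigma^2}\int_0^x\partial_tu(y,t)e^{-\theta y^2/\sigma^2}dy. \tag{8}$$

### B. Proof of Theorem 3

Let $\psi_z$ solve $\mathcal G\psi_z=z\psi_z$ with $\psi_z(0)=1$ and $\psi_z'(0)=0$. For $z>0$, the Laplace transform of $f_x$ is $\psi_z(x)/\psi_z(b)$. For $x>0$, the Laplace transform of $\nu_x$ is therefore

$$\frac{\psi_z(x)-1}{\psi_z(b)-1}=\exp\Big(-\int_x^bH_y(z)\,dy\Big),\qquad H_y(z)=\frac{\psi_z'(y)}{\psi_z(y)-1}. \tag{9}$$

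Fix $y>0$. Let $\xi_k$ be the Neumann eigenfunctions of $-\mathcal G$ on $[0,y]$, with eigenvalues $\kappa_k\ge0$. Normalize them in $L^2(2\sigma^{-2}e^{-\theta x^2/\sigma^2}dx)$. By Green's formula, the coefficient of $\xi_k$ in $\psi_z$ is

$$e^{-\theta y^2/\sigma^2}\,\frac{\psi_z'(y)\xi_k(y)}{z+\kappa_k}.$$

The expansion converges in the form domain $H^1[0,y]$, hence uniformly. It follows that

$$\frac1{H_y(z)}=e^{-\theta y^2/\sigma^2}\sum_k\frac{\xi_k(y)\,[\xi_k(y)-\xi_k(0)]}{z+\kappa_k}. \tag{10}$$

We determine the signs of the numerators by Sonin's classical energy argument [20, §7.31]. The eigenvalue equation gives

$$\Big(\kappa_k\xi_k^2+\frac{\sigma^2}2(\xi_k')^2\Big)'=2\theta x(\xi_k')^2. \tag{11}$$

Suppose that $\theta\ge0$. Since $\xi_k'$ vanishes at both endpoints, $|\xi_k(0)|\le|\xi_k(y)|$ whenever $\kappa_k>0$. The constant eigenfunction contributes zero to (10). Thus all numerators in (10) are nonnegative, and $1/H_y$ is a nonzero Stieltjes function.

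We now use three facts from [21, Chapters 1, 3, and 7]:

1. The reciprocal of a nonzero Stieltjes function is a Bernstein function.
2. Bernstein functions form a convex cone that is closed under pointwise limits.
3. If $H$ is a Bernstein function, then $e^{-H}$ is the Laplace transform of a nonnegative measure.

By (9) and uniqueness of Laplace transforms, $\nu_x\ge0$. As $z\to0$, we have $(\psi_z-1)/z\to R_1$, which gives the total mass.

Next, let $\chi\ge0$ be smooth and compactly supported, and put $u(x,t)=(U_x\chi)(t)$. This function is minimized over $x$ at $x=0$. Hence

$$\partial_tu(0,t)=-\tfrac{\sigma^2}2\,\partial_x^2u(0,t)\le0.$$

Equivalently, $DU_0\ge0$, so $U_0$ has a nondecreasing density. Its limit is $1/R_1(b)$ by the elementary renewal theorem.

Finally, let $\theta<0$ and suppose that all $\nu_x$ are nonnegative. The preceding argument again gives $DU_0\ge0$. The Laplace transform of $DU_0$ is the reciprocal of $P(z)=(\psi_z(b)-1)/z$, a nonconstant entire function of order at most $1/2$.

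Applying (11) to $\psi_z$ gives $|\psi_z(b)|<1$ for $z<0$. Also, $P(z)>0$ for $z\ge0$. Thus $P$ has no real zero. The Laplace transform of a nonnegative measure is singular at its abscissa of convergence when that abscissa is finite. Therefore $1/P$ is entire, and $P$ has no zeros at all. This contradicts Hadamard's factorization theorem. ∎

### C. A Pathwise Identity

Set

$$h=N^{-2/7},\qquad\varepsilon=3\sqrt h\log N,\qquad\eta=\sqrt\varepsilon.$$

In particular, $N^{-1/2}h^{-3/2}\le\eta$.

Fix a smooth function $\chi\ge0$, supported in $[0,2]$, whose integer translates sum to one. Put

$$\chi_m(t)=\chi(t/h-m),\qquad I_m=[mh,(m+2)h].$$

Then $\int\chi_m=h$ and $\sum_m|\chi_m'|\le C/h$. Unless stated otherwise, sums over $m$ run over $\mathcal M=\{m\in\mathbb Z:2\le m\le T/h-2\}$.

Let $F$ be the law of $\inf\{t\ge Y:|O_t|\ge b\}$, starting from zero. Its mean is $\mathcal T(b)$.

**Lemma 4.** *Let $g$ be smooth, have bounded derivatives, and vanish on $[T,\infty)$. Put $u=f_xg$. Under any policy,*

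$$\sum_S[u(Z_{S-},S)-(Fg)(S)]+\int\partial_xu(b-,t)\,d\ell_t-\int g'(t)\,dV_t=u(0,0)+M(g), \tag{12}$$

*where $M(g)$ is the terminal value of a martingale and is linear in $g$.*

*Suppose that each source has a threshold in $[c,C]$ and functions $g^i_m$ as above, with $\sup_t\sum_m|(g^i_m)'(t)|\le G$. Then the corresponding functions $u^i_m$ satisfy $\sum_m|\partial_xu^i_m(x,t)|\le GR_1'(x)$, and*

$$\sum_m\mathbb E\Big|\sum_iM^i(g^i_m)\Big|\le CGT\sqrt{N/h}+o(T). \tag{13}$$

*Proof.* Apply the Itô–Tanaka formula to $u(Z_t,t)$ on each interval of eligibility. The drift is zero below $b$ and $g'(t)$ above $b$. The kink at $b$ contributes $-\partial_xu(b-,t)\,d\ell_t$. There is no contribution at zero, by (8).

Across a service, the value changes from $u(Z_{S-},S)$ to its value at delivery, whose conditional mean is $(Fg)(S)$. Summing all increments gives (12). The term $M(g)$ consists of the Brownian integrals and the centered values at deliveries.

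We have $\sum_m|\partial_tu_m|\le G$, so (8) gives the bound on $\partial_xu_m$. Consequently,

$$\sum_m|u_m(x,S+Y)-u_m(0,S)|\le G\,(Y+R_1(b)).$$

It follows that $\sum_m\mathbb EM(g_m)^2\le CG^2(T+\mathbb En_T)$. Martingales of different sources are orthogonal, since they are driven by independent Brownian motions and distinct independent service times. Now use (5) and the Cauchy–Schwarz inequality over at most $T/h$ values of $m$. ∎

The absolute values in (13) allow us to sum (12) over a set of indices $m$ that depends on the entire sample path.

### D. Level Sets of the Largest Index

Fix a regular priority rule. Let $\Lambda(t)$ be the largest index among eligible sources, after all assignments at time $t$. This process is right-continuous. A source sampled at time $t$ has index at least $\Lambda(t)$. Define

$$\Lambda_m=\inf_{t\in I_{m-2}}\Lambda(t),\qquad q(\lambda)=\frac hT\sum_m\mathbb P(\Lambda_m\ge\lambda).$$

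The function $q$ is nonincreasing and takes values in $[0,1]$.

For the thresholds $b_i(\lambda)$, write $e(\lambda)=\langle e_T\rangle$, $V(\lambda)=\langle V_T\rangle$, and $\ell(\lambda)=\langle\ell_T\rangle$.

By the pigeonhole principle, there is a level $\lambda_1=\lambda^*+k\varepsilon$, with $1\le k\le\lceil1/\eta\rceil$, such that

$$q(\lambda_1-\varepsilon)-q(\lambda_1)\le\eta,\qquad0<\lambda_1-\lambda^*\le2\eta. \tag{14}$$

Our goal is to bound

$$\Delta=e(\lambda_1)+V(\lambda_1)+\ell(\lambda_1).$$

The level $\lambda_1$ may depend on $T$, but it takes only finitely many values. The $o(1)$ terms below tend to zero for each $\lambda$ and are bounded uniformly in $\lambda$. They can therefore be integrated over $\lambda$.

We need three estimates. The first says that the largest index cannot rise quickly.

**Lemma 5.** *For $\lambda\in[\lambda^*,\lambda^*+2]$ and $m\in\mathcal M$, let*

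$$\mathcal E_m=\{\Lambda_m<\lambda-\varepsilon\text{ and }\Lambda(t)\ge\lambda\text{ for some }t\in I_m\}.$$

*Then $\mathbb P(\mathcal E_m)\le CN^{-2}$. For each source, with threshold $b_i(\lambda)$, we also have $\mathbb E[\mathbf 1_{\mathcal E_m}\int_{I_m}d\ell_t]\le CN^{-2}$.*

*Proof.* See Appendix C. ∎

The second says that the total sampling rate is nearly constant.

**Lemma 6.** *The counts $A_m=\sum_i\sum_S\chi_m(S)$ satisfy*

$$\sum_m\mathbb E|A_m-Nh|\le CNT\eta+o(T).$$

*Proof.* See Appendix D. ∎

The third controls the effect of the service time. Define the signed measure $Q=(f-F)*U$.

**Lemma 7.** *Let $\lambda\in[\lambda_1,\lambda^*+2]$ and use the thresholds $b_i=b_i(\lambda)$. There are numbers $k_i$ such that*

$$\frac1{R_{1,i}(b_i)}-k_i\le\frac1{\mathcal T_i(b_i)}+C\eta$$

*and*

$$\sum_m\mathbb E\Big|\sum_i\Big(\sum_S(Q_i\chi_m)(S)-hk_i\Big)\Big|\le CNT(\eta+\alpha\Delta)+o(T).$$

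*Proof.* See Appendix E. ∎

The error here contains the product $\alpha\Delta$. This is what permits a fixed ratio $L/N$.

**Lemma 8.** *For $\lambda\in[\lambda_1,\lambda^*+2]$,*

$$q(\lambda)+c\,\ell(\lambda)\le J(\lambda)\,q(\lambda-\varepsilon)+C(\eta+\alpha\Delta)+o(1). \tag{15}$$

*Proof.* Define the random set and function

$$\mathcal A=\{m\in\mathcal M:\Lambda_m\ge\lambda-\varepsilon\},\qquad\varphi=\sum_{m\in\mathcal A}\chi_m.$$

Then $0\le\varphi\le1$. Apply Lemma 4 with $b=b_i(\lambda)$ and $g_m=U\chi_m$. By Theorem 3,

$$g_m'(t)=\chi_m'(t)-\int\chi_m(t+s)\,dj(s), \tag{16}$$

so we may take $G=C/h$.

Sum (12) over $m\in\mathcal A$. For $g=U\varphi$, we have $u=U_0\varphi+\nu_x\varphi$ and $Fg=U_0\varphi-Q\varphi$. Thus, pathwise,

$$\begin{aligned}
&\sum_S(\nu_{Z_{S-}}\varphi)(S)+\int\partial_xu(b-,t)\,d\ell_t-\int g'\,dV\\
&\qquad=(U_0\varphi)(0)-\sum_S(Q\varphi)(S)+\sum_{m\in\mathcal A}M(g_m).
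\end{aligned} \tag{17}$$

We apply $\langle\cdot\rangle$ to each part.

*Right side.* Theorem 3 gives $(U_0\chi_m)(0)\le h/R_1(b)$. Also, $h\,\mathbb E|\mathcal A|=Tq(\lambda-\varepsilon)$. By Lemma 7 and (13), the average of the right side of (17) is at most the right side of (15).

*Sampling term.* Every summand is nonnegative by Theorem 3. A sample with $Z_{S-}\ge b$ contributes $\varphi(S)$.

If $\Lambda_{m+2}\ge\lambda$, then every sample in $I_m$ is of this kind. In that case $m\in\mathcal A$, unless $\mathcal E_m$ occurs. The sum over all sources is therefore at least

$$\sum_mA_m\mathbf 1_{\{\Lambda_{m+2}\ge\lambda\}\setminus\mathcal E_m}.$$

By Lemmas 5 and 6, the average of the sampling term is at least $q(\lambda)-C\eta-o(1)$.

*Integral terms.* Suppose first that $\varphi(t)=1$. Theorem 3 gives

$$u(x,t)-u(0,t)=(\nu_x\varphi)(t)\le R_1(x)/R_1(b),$$

with equality at $x=b$. Hence $\partial_xu(b-,t)\ge R_1'(b)/R_1(b)\ge c$. Also, $\varphi'(t)=0$, so (16) gives $g'(t)\le0$.

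If $\varphi(t)<1$, then $t\in I_m$ for some integer $m\notin\mathcal A$, and both integrands are bounded by $C/h$ in absolute value. The measures $d\ell$ and $dV$ charge only times at which $\Lambda(t)\ge\lambda$. For $m\in\mathcal M\setminus\mathcal A$, they can therefore charge $I_m$ only on $\mathcal E_m$. By Lemma 5, these times contribute at most $CN^{-2}h^{-2}\le C\eta$ to the average. The boundedly many intervals with $m\notin\mathcal M$ that meet $[0,T]$ contribute $o(1)$, by the local time bound (19).

The average of the two integral terms is thus at least $c\,\ell(\lambda)-C\eta-o(1)$. This proves (15). ∎

### E. Completion of the Proofs

**Lemma 9.** *Under a regular priority rule, $\langle\int_0^TZ_t^kdt\rangle\le C_k+o(1)$ for every positive integer $k$.*

*Proof.* See Appendix F. ∎

*Proof of Theorem 2.* Write $\delta=\eta+\alpha\Delta+o(1)$. Taking $\lambda=\lambda_1$ in (15) and using (14), we obtain $\ell(\lambda_1)\le C\delta$.

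Next, integrate (15) over $[\lambda_1,\lambda^*+2]$. On this interval, $J(\lambda)\le1-c(\lambda-\lambda^*)$. The integral of $q(\lambda-\varepsilon)-q(\lambda)$ is at most $\varepsilon$. Since $q$ is nonincreasing, we get

$$\int_{\lambda_1}^{\lambda^*+2}\ell(\lambda)\,d\lambda+q(\lambda^*+2-\varepsilon)\le C\delta.$$

Lemma 5 gives $V(\lambda^*+2)\le q(\lambda^*+2-\varepsilon)+CN^{-2}+o(1)$. The occupation time formula and Lemma 3 give

$$V(\lambda_1)\le V(\lambda^*+2)+C\int_{\lambda_1}^{\lambda^*+2}\ell(\lambda)\,d\lambda\le C\delta.$$

Now divide (6) by $\mathcal T_i(b_i(\lambda_1))$, sum over sources, and use (5). This yields

$$c\,e(\lambda_1)\le1-J(\lambda_1)+C[V(\lambda_1)+\ell(\lambda_1)]+o(1)\le C\delta.$$

Altogether, $\Delta\le C(\eta+\alpha\Delta)+o(1)$. Choosing $C\alpha_0\le1/2$, we conclude that

$$\Delta\le C\eta+o(1). \tag{18}$$

Equations (6) and (18) give the claimed estimate for the sampling rates, with $b_i(\lambda_1)$ in place of $b_i^*$. By Hölder's inequality and Lemma 9 with $k=32$,

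$$\langle\mathcal L_T\rangle\le C\Delta+C\Delta^{15/16}+o(1)\le CN^{-1/15}+o(1).$$

The last step uses $\eta=N^{-1/14}\sqrt{3\log N}$ and $15/224>1/15$. Equation (7) and Lemma 1 now give the estimate for $\mathsf{mse}(\pi)$, again at level $\lambda_1$. Replacing $\lambda_1$ by $\lambda^*$ changes both formulas by $O(\eta)$. ∎

*Proof of Theorem 1.* The upper bound follows from Theorem 2 and Lemma 3.

For the lower bound, take any $\pi\in\Pi$. Apply (7) with $b=b_i^*$, multiply by $w_i\rho_i$, and average over sources. Since $w_i\rho_i\omega_i(b_i^*)=\lambda^*>0$ and $J(\lambda^*)=1$, the terms containing $\omega_i$ add up to $\lambda^*(1-\langle n_T\rangle)$. This is at least $-o(1)$ by (5). Since $\mathcal L_T\ge0$, Lemma 1 completes the proof. ∎

*Proof of Corollary 1.* For $\theta=0$ and bounded $b$,

$$\mathcal T(b)=\frac{b^2}{\sigma^2}+O(\alpha),\qquad \mathcal C(b)=\frac{b^4}{6\sigma^2}+O(\alpha),\qquad \omega(b)=\frac{b^4}{6\sigma^2}+O(\alpha).$$

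For both the Whittle policy and the stated rule, $J(\lambda^*)=1$ gives $(b_i^*)^2=\bar s\sigma_i/\sqrt{w_i}+O(\alpha)$. The first two claims follow from Theorems 1 and 2.

For a policy independent of the signals,

$$\mathbb E\int_0^T(Z^i_t)^2dt=\sigma_i^2\,\mathbb E\int_0^T(t-S^i(t))\,dt\ge\frac{\sigma_i^2T^2}{2(\mathbb En^i_T+1)}.$$

The last claim follows from the Cauchy–Schwarz inequality, (5), and Lemma 1. ∎

## V. Conclusion

The single-source threshold solution determines the asymptotically optimal error of a large network of Wiener and stable OU sources with scarce channels, and the Whittle policy attains that error. The same analysis gives the performance of every regular error-based priority rule. Arbitrary ratios $L/N$ and unstable sources remain open. By Theorem 3, the monotonicity used here is not available for unstable sources.

## References

[1] Y. Sun, Y. Polyanskiy, and E. Uysal, "Sampling of the Wiener process for remote estimation over a channel with random delay," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

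[2] T. Z. Ornee and Y. Sun, "Sampling and remote estimation for the Ornstein-Uhlenbeck process through queues: Age of information and beyond," *IEEE/ACM Trans. Netw.*, vol. 29, 2021.

[3] T. Z. Ornee and Y. Sun, "Remote estimation of Gauss-Markov processes over multiple channels: A Whittle index policy," arXiv:2305.04809.

[4] P. Whittle, "Restless bandits: Activity allocation in a changing world," *J. Appl. Probab.*, vol. 25A, 1988.

[5] R. R. Weber and G. Weiss, "On an index policy for restless bandits," *J. Appl. Probab.*, vol. 27, 1990.

[6] I. M. Verloop, "Asymptotically optimal priority policies for indexable and nonindexable restless bandits," *Ann. Appl. Probab.*, vol. 26, 2016.

[7] N. Gast, B. Gaujal, and C. Yan, "Exponential convergence rate for the asymptotic optimality of Whittle index policy," arXiv:2012.09064.

[8] Y. Hong, Q. Xie, Y. Chen, and W. Wang, "Restless bandits with average reward: Breaking the uniform global attractor assumption," arXiv:2306.00196.

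[9] D. Narasimha and N. Gast, "Model predictive control is almost optimal for heterogeneous restless multi-armed bandits," arXiv:2511.08097.

[10] A. Maatouk, S. Kriouile, M. Assaad, and A. Ephremides, "On the optimality of the Whittle's index policy for minimizing the age of information," arXiv:2001.03096.

[11] S. Kriouile, M. Assaad, and A. Maatouk, "On the global optimality of Whittle's index policy for minimizing the age of information," arXiv:2102.02528.

[12] Z. Jiang, S. Zhou, Z. Niu, and Y. Cheng, "A unified sampling and scheduling approach for status update in multiaccess wireless networks," arXiv:1812.05215.

[13] B. Sun and N. Pappas, "Semantic-aware scheduling in heterogeneous sensor networks with overlapping coverage," arXiv:2612.03916.

[14] G. C. Walsh, H. Ye, and L. G. Bushnell, "Stability analysis of networked control systems," *IEEE Trans. Control Syst. Technol.*, vol. 10, 2002.

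[15] O. Vilk, M. Assaf, and B. Meerson, "Fluctuations and first-passage properties of systems of Brownian particles with reset," arXiv:2205.10273.

[16] J. Berestycki, É. Brunet, J. Nolen, and S. Penington, "Brownian bees in the infinite swarm limit," arXiv:2006.06486.

[17] Y. J. Leung, W. V. Li, and Rakesh, "Spectral analysis of Brownian motion with jump boundary," *Proc. Amer. Math. Soc.*, vol. 136, 2008.

[18] M. Kolb and A. Wübker, "Spectral analysis of diffusions with jump boundary," arXiv:1101.2679.

[19] K. J. Åström and B. M. Bernhardsson, "Comparison of Riemann and Lebesgue sampling for first order stochastic systems," *IEEE CDC*, 2002.

[20] G. Szegő, *Orthogonal Polynomials*, 4th ed. American Mathematical Society, 1975.

[21] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed. De Gruyter, 2012.

[22] C. Stone, "On absolutely continuous components and renewal theory," *Ann. Math. Statist.*, vol. 37, 1966.

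[23] J. T. Kent, "Eigenvalue expansions for diffusion hitting times," *Z. Wahrsch. Verw. Gebiete*, vol. 52, 1980.

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* Put $z(t)=\mathbb EZ_t^2$. During a service that starts at $S$, the error is the sum of the damped old error and an independent centered innovation. Therefore

$$\mathbb E(X_t-\hat X_t)^2=z(t)+\mathbb E\sum_{S\le t}\mathbf 1_{\{Y'>t-S\}}e^{-2\theta(t-S)}Z_{S-}^2,$$

where $Y'$ is an independent copy of $Y$. Condition on $Y'$ and apply Itô's formula to $e^{2\theta s}Z_s^2$ over $((t-Y')^+,t]$. The right side becomes

$$\mathbb E\Big[e^{-2\theta(Y'\wedge t)}z((t-Y')^+)+\sigma^2\int_0^{Y'\wedge t}e^{-2\theta s}ds\Big].$$

Its integral over $[0,T]$ is

$$\mathbb E\Big[e^{-2\theta Y'}\int_0^{(T-Y')^+}z\Big]+\gamma\sigma^2T+o(T).$$

For fixed $y<T$, the first term lies between $\mathbb E[e^{-2\theta Y'};Y'\le y]\int_0^{T-y}z$ and $\rho\int_0^Tz$. Sum over sources with their weights, divide by $NT$, and let first $T$ and then $y$ tend to infinity.

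*Lemma 2.* If the source is in service at time $T$, extend the horizon to that delivery. This changes the expected elapsed time and the expected integral of $Z^2$ by $o(T)$. Indeed, let $\zeta_S=\int_S^{S+Y}(1+Z_t^2)dt$. These variables have a common integrable conditional law, so for every $k$,

$$\mathbb E\max_{S\le T}\zeta_S\le k+\mathbb En_T\cdot\mathbb E[\zeta;\zeta>k].$$

The claim follows because $\mathbb En_T=O(T)$.

For (6), consider $t+R_1(b)-R_1(Z_t\wedge b)$. While the source is eligible, its finite variation part is $dV+R_1'(b)\,d\ell$. Across a service, its mean increment is $\mathcal T(b)-[R_1(b)-R_1(Z_{S-})]^+$. Summing the increments gives (6).

For (7), put $v(x)=\beta(b)R_1(x\wedge b)-R_2(x\wedge b)$. The function $\beta$ is increasing and $\beta(b)\le b^2/3$; see Appendix B. Thus $v$ is nondecreasing and $C^1$, and

$$\mathcal Gv=(\beta(b)-x^2)\mathbf 1_{\{x<b\}}.$$

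The definitions of $\mathcal T$ and $\mathcal C$ give

$$\mathbb Ev(|O_Y|)=\mathbb E\int_0^Y(\beta(b)-O_s^2)\,ds+v(b)-\omega(b).$$

Summing the increments of the bounded process $v(Z_t)$, we obtain

$$\mathbb E\int_0^TZ_t^2dt+\omega(b)\,\mathbb En_T=\beta(b)T+\mathbb E\mathcal L_T+o(T),$$

where

$$\mathcal L_T=\int_0^T(Z_t^2-\beta(b))\,dV_t+\sum_{S\le T}[v(b)-v(Z_{S-})].$$

This quantity has the stated bounds. Since $\beta=(\mathcal C+\omega)/\mathcal T$, (7) follows. ∎

## Appendix B: Proof of Lemma 3

We have $R_1\le\mathcal T\le R_1+\alpha$, and

$$\mathcal T'(b)=R_1'(b)\,\mathbb P(|O_Y|<b),\qquad \mathcal C'=\beta\,\mathcal T'.$$

The number $\beta(b)$ is the mean of $y^2$ under a nonincreasing density on $[0,b]$, so $\beta(b)\le b^2/3$. Differentiation gives

$$\beta'(b)=\frac{2(b^2-\beta(b))}{\sigma^2R_1'(b)},\qquad\omega'=\beta'\mathcal T.$$

Moreover, $(\log R_1')'(b)\le2\theta b/\sigma^2+1/b$. Integrating $R_1'$ over an interval of length $\frac12\min(b,1/b)$ ending at $b$ therefore gives

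$$R_1(b)\ge c\min(b,1/b)R_1'(b).$$

Hence $\omega'(b)\ge c\min(b^3,b)$.

The function $\beta$ is smooth in $(b,\theta,\sigma)$, including at $b=0$. Thus $\omega'$ and $\omega''$ are uniformly bounded on bounded intervals. Also, $\omega(0)=-\mathbb E\int_0^YO_s^2ds\in[-C\alpha^2,0]$ and $e^{-2B\alpha}\le\rho\le1$. This proves (4) for the Whittle index.

For any regular rule, (4) shows that the $b_i(\lambda)$ are uniformly small when $\lambda$ and $\alpha$ are small, and uniformly large when $\lambda$ is large. The continuous, strictly decreasing function $J$ therefore crosses one at a point of $[c,C]$. The remaining bounds follow from (4), the formula for $\mathcal T'$, and $\mathbb P(|O_Y|\ge b)\le\sigma^2\alpha/b^2$. ∎

## Appendix C: Proof of Lemma 5

Choose a smooth nondecreasing function $\Gamma$ with bounded first two derivatives. Let it equal zero below $\lambda^*/4$, equal the identity on $[\lambda^*/2,\lambda^*+3]$, and be constant above $\lambda^*+4$. Put

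$$\Xi_t=\sum_i\exp\big(h^{-1/2}\,\Gamma(a_i(Z^i_t))\,\mathbf 1_{\{i\text{ eligible}\}}\big).$$

All jumps of $\Xi$ are nonpositive. Indeed, when $k$ sources become eligible, $k$ servers become idle. The rule then samples either the $k$ largest indices in the enlarged eligible set, or all nonnegative indices if there are fewer than $k$.

Between jumps, Itô's formula bounds the drift of $\Xi$ by $(C/h)\Xi$. Hence $e^{-Ct/h}\Xi_t$ is a supermartingale.

Define

$$s=\inf\{t\ge(m-2)h:\Lambda(t)<\lambda-\varepsilon\},\qquad s'=\inf\{t\ge s:\Lambda(t)\ge\lambda\}.$$

The event $\mathcal E_m$ is contained in $\{s\le mh,\ s'\le s+4h\}$. On the latter event, $\Xi_s\le Ne^{(\lambda-\varepsilon)/\sqrt h}$ and $\Xi_{s'}\ge e^{\lambda/\sqrt h}$. By optional stopping, its probability is at most

$$CNe^{-\varepsilon/\sqrt h}=CN^{-2}.$$

Next, apply the Itô–Tanaka formula to $R_1(Z\wedge b)$, whose jumps are nonpositive. For any bounded stopping time $t_0$, this gives

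$$\mathbb E[\ell_{t_0+1}-\ell_{t_0}\mid\mathcal F_{t_0}]\le\frac{1+R_1(b)}{R_1'(b)}\le C. \tag{19}$$

On $\mathcal E_m$, all local time in $I_m$ is accumulated during $[s',s'+4h]$. Conditioning at $s'$ proves the second claim. ∎

## Appendix D: Proof of Lemma 6

We first show that, for $t\ge1$,

$$\mathbb P(\text{some server is idle at }t)\le C/N. \tag{20}$$

If a server is idle, then (4) gives $Z^i_t\le C\alpha^{1/4}$ for every eligible source.

Condition on the past at time $t-1/4$. Without further sampling, the signed innovations at time $t$ would be independent Gaussian variables with variances at least $c$. Let $N_1$ count those whose absolute value is at most $C\alpha^{1/4}$. For small $\alpha_0$, its conditional mean is at most $N/4$, and its conditional variance is at most $N$.

Let $N_2$ be the number of samples in $(t-1/4,t]$. It is dominated by a sum of $L$ independent renewal counts. That sum has mean at most $N/4+CL\le0.3N$ and variance at most $CN$.

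An idle server requires $N\le N_1+N_2+L$. Since $L<N/3$, Chebyshev's inequality proves (20). The expected total idle time of the servers in $[0,T]$ is therefore at most $C\alpha T+L$.

In the rest of this proof, sums over $S$ include all sources.

*Condition (a).* Write

$$A_m=\sum_S\chi_m(S)(1-Y/\alpha)+\alpha^{-1}\sum_S\chi_m(S)Y.$$

The first term is a martingale sum. Its expected absolute values, summed over $m$, are at most $CT\sqrt{N/h}+o(T)$.

In the second term, replace $\chi_m(S)Y$ by $\int_S^{S+Y}\chi_m$. The error, summed over $m$, is at most $C\sum_{S\le T}Y^2/(\alpha h)$. Its mean is at most $CNT\alpha/h+o(T)$. After this replacement, the term equals $Nh$ minus a contribution from idle time, whose total mean is at most $CT+o(T)$. Since $\alpha/h\le\eta$, the lemma follows.

*Condition (b).* We use Stone's decomposition [22]. If a positive random variable has a density and finite moments of all orders, then its renewal measure equals Lebesgue measure on $[0,\infty)$ divided by the mean, plus a finite signed measure.

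By scaling, the renewal measure of $Y$ is $U_Y=\alpha^{-1}dt+\mu$ with $\|\mu\|\le C$. The functions $g_m=U_Y\chi_m$ satisfy

$$g_m(t)-\mathbb Eg_m(t+Y)=\chi_m(t),\qquad\sum_m|g_m(0)-h/\alpha|\le C,$$

$$\sum_m|g_m'|\le\frac1\alpha+\frac Ch,\qquad\sum_m|g_m(t+y)-g_m(t)|\le\frac y\alpha+C.$$

Telescope $g_m$ over the services and idle periods of each server. This gives

$$A_m=Lg_m(0)+\sum_{\rm servers}\int_{\rm idle}g_m'\,dt+\sum_S\big(g_m(S+Y)-\mathbb E[g_m(S+Y)\mid\mathcal F_S]\big).$$

After taking absolute values, expectations, and the sum over $m$, the three errors relative to $Nh$ are at most $CL$, $CT/h+o(T)$, and $CT\sqrt{N/h}+o(T)$. Their sum is at most $CNT\eta+o(T)$. ∎

## Appendix E: Proof of Lemma 7

Start $O$ at zero. Let $\tau$ be the first time at which $|O|\ge b$, and let $\tau^Y$ be the first such time at or after $Y$. Put $r(t)=\mathbb P(\tau\le t<\tau^Y)$. Then

$$Dr=f-F,\qquad\int r=\mathcal T(b)-R_1(b)\le\alpha.$$

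*Condition (a).* We have

$$(Q\chi_m)(t)=-\int r(s)(U\chi_m)'(t+s)\,ds.$$

By (16), $\sum_m|(Q\chi_m)(t)|\le C\alpha/h\le C\eta$. The lemma follows from (5), with $k_i=0$.

*Condition (b).* We proceed in three steps.

**Step 1: $\|Dr\|+\|D^2r\|\le C\alpha$.** The time $\tau$ is a sum of independent exponential variables. Their rates are the eigenvalues of $-\mathcal G$ on $[0,b]$ with a Neumann condition at $0$ and a Dirichlet condition at $b$ [23].

The convolution of the first two exponential densities vanishes at zero and is Lipschitz, with constant equal to the product of their rates. These rates are bounded on our compact parameter set. Hence the density $f$ satisfies $f(0)=0$ and $|f'|\le C$. In particular,

$$\|Dr\|\le2\,\mathbb P(\tau<Y)\le C\alpha.$$

Let $p_Y$ be the density of $Y$. Let $\zeta_a$ be the first time at or after $a$ at which $|O|\ge b$, starting from $b$. For a smooth compactly supported function $g$ with $|g|\le1$, the strong Markov property gives

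$$\int g'\,d(f-F)=\int_0^\infty\!\!\int_0^\infty f(s)p_Y(s+a)\,\mathbb E[g'(s)-g'(s+\zeta_a)]\,ds\,da.$$

Integrating by parts in $s$, we obtain

$$\begin{aligned}
\|D^2r\|&\le2\int|f'(s)|\,\mathbb P(Y>s)\,ds+2\int\mathbb P(\tau\le y)\,|dp_Y(y)|\\
&\le C\alpha+C\int y^2\,|dp_Y(y)|\le C\alpha.
\end{aligned}$$

**Step 2: a kernel of small variation.** Theorem 3 gives $Q=Dr+r*dj$. Thus

$$\|Q\|+\|DQ\|\le C\alpha,\qquad Q(\mathbb R)=\frac{\mathcal T(b)}{R_1(b)}-1\ge0.$$

Use a tilde for objects defined with the threshold $\tilde b=b_i(\lambda_1)\le b$. Put

$$K=Q*\sum_{n\ge0}\tilde F^{*n}.$$

We have $(\delta_0-\tilde F)*\tilde U=\delta_0+\tilde Q$. For small $\alpha_0$, the measure $\delta_0+\tilde Q$ has a convolution inverse of norm at most two. Therefore

$$DK=(DQ+Q*d\tilde j)*(\delta_0+\tilde Q)^{-1},\qquad\|DK\|\le C\alpha.$$

Thus $K$ is a function of bounded variation. Taking total masses in this identity shows that its limit at infinity is

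$$k=Q(\mathbb R)/\mathcal T(\tilde b).$$

Since $\mathcal T(\tilde b)\le\mathcal T(b)$, we have $1/R_1(b)-k\le1/\mathcal T(b)$, as required.

**Step 3: application of Lemma 4.** Use the threshold $\tilde b$ and the functions $g_m=K\chi_m$. We may take $G=\|DK\|\le C\alpha$. Moreover, $g_m-\tilde Fg_m=Q\chi_m$, and

$$\sum_m|u_m(x,t)-g_m(t)|\le G\,[R_1(\tilde b)-R_1(x)]^+.$$

Equation (12) now gives

$$\sum_m\Big|\sum_S(Q\chi_m)(S)-u_m(0,0)-M(g_m)\Big|\le C\alpha(\tilde e_T+\tilde V_T+\tilde\ell_T).$$

Finally,

$$u_m(0,0)=\int\chi_m(t)(\tilde f*K)(t)\,dt\longrightarrow hk\qquad(m\to\infty),$$

so $\sum_m|u_m(0,0)-hk|=o(T)$. Sum over sources and apply (13). ∎

## Appendix F: Proof of Lemma 9

Let $x_0^2=2B^2$. By (4), there are constants $\lambda_0>0$ and $x_1$ such that $a_i(x_0)\le\lambda_0<a_i(x_1)$ for all $i$.

Let $H_t$ be the time since $\Lambda$ was last at most $\lambda_0$. Let $\zeta_t$ be the time until it is next at most $\lambda_0$, truncated at $T-t$. Let $r_t$ be the remaining service time averaged over the $L$ servers. Write $\mathbb E_t$ for expectation given the past and the service times of all samples started by time $t$.

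During $(t,t+\zeta_t)$, all servers are busy and every sample has $Z_{S-}\ge x_0$. Let $n$ be the number of samples in this interval. Wald's identity gives

$$L\,\mathbb E_t\zeta_t\le Lr_t+\alpha\,\mathbb E_tn.$$

Itô's formula for $\sum_i\min((Z^i)^2,x_0^2)$ gives

$$x_0^2\,\mathbb E_tn\le Nx_0^2+NB^2\,\mathbb E_t\zeta_t.$$

Together, these yield $\mathbb E_t\zeta_t\le2(1+r_t)$.

Integration over each excursion above $\lambda_0$ shows that, for $k\ge2$,

$$\int_0^TH_t^k\,dt=k\int_0^TH_t^{k-1}\zeta_t\,dt.$$

Taking expectations and applying Hölder's inequality, we obtain

$$\mathbb E\int_0^TH_t^k\,dt\le C_k\,\mathbb E\int_0^T(1+r_t)^k\,dt\le C_kT+o(T).$$

The last step uses (5) and $\int_0^Tr_t^k\,dt\le L^{-1}\sum_i\sum_{S\le T}Y^{k+1}$.

For a given source, let $G_t$ be the time since $Z$ was last at most $x_1$. Let $S$ and $Y$ be its latest sampling time and the corresponding service time. If $t-S\le2Y$, then $G_t\le2Y$. Otherwise, the source was eligible and above $x_1$ throughout the last $G_t/2$ time units, so $G_t\le2H_t$. The latter bound also holds before the first sample. Hence

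$$\Big\langle\int_0^TG_t^k\,dt\Big\rangle\le C_k+o(1).$$

There is no reset or sign change of the innovation during $(t-G_t,t]$, and its drift points toward zero. Therefore

$$Z_t\le x_1+B(1+G_t)\sup_{0\le s\le t}\frac{|W_t-W_{t-s}|}{1+s}.$$

The supremum has moments of all orders, bounded uniformly in $t$. The Cauchy–Schwarz inequality completes the proof. ∎
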